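# On the Capacity of an Arbitrarily Varying Channel with a Computationally Bounded Jammer Under List Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrarily varying channel (AVC) whose jammer observes the entire codeword, exactly or through a memoryless channel, but must compute its state sequence with a circuit of polynomial size. The encoder and the decoder share no secret. The capacity in this model was known for bit flips under unique decoding. We determine it for every finite channel with input and state constraints and every list size $L$, except at one critical value of the state constraint. The answer is a single-letter formula governed by the cost of symmetrizing $L+1$ codewords. It is attained by Monte Carlo codes with polynomial-time encoding and decoding and error probability $2^{-\Omega(n/\log n)}$. For a fraction $p$ of bit flips, the capacity is $1-h(p)$ below Blinovsky's zero-rate radius for list size $L$, and zero above it.

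## I. Introduction

We study communication against a jammer that knows the code and the message, sees the transmission before acting, and is limited in its computation. The decoder outputs at most $L$ messages, where $L$ is fixed, and errs if the transmitted message is not among them.

When the jammer does not see the transmission, positivity of the capacity is decided by symmetrizability [7], [5]. This criterion was extended to list decoding in [3], [12], and was studied under constraints in [18], [26]. Nitinawarat [15] treated list decoding for multiple-access channels. His decoder, which builds on [5], [3], [12], collects plausible candidates and then tests each against every group of rivals. If too many survive, a compactness argument and an average over permutations turn their joint type into a symmetrizing channel.

Much less is known when the jammer sees the transmission and has unlimited computing power. The capacity problem then contains Shannon's zero-error problem [1] and the problem of the optimal rate of binary codes with a given distance. Conditions for positivity appear in [13], [2], [24], [25]. For a jammer with a noisy view, the capacity is known when there is a shared secret key [17], and in certain cases when the view is sufficiently poor [6], [4].

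Lipton [14] proposed to limit the jammer's computation, and assumed a shared key. Guruswami and Smith [9] removed the key. Against circuits of size $n^c$ that flip a fraction $p$ of the bits, they gave efficient Monte Carlo codes of rate close to $1-h(p)$, with a list size that grows as the rate approaches this value. They also showed that unique decoding fails for $p>1/4$. Shaltiel and Silbak [20] attained $1-h(p)$ with unique decoding for all $p<1/4$. They also gave explicit codes for bounded-space jammers [19] and, under a hardness assumption, for circuits [21]. These codes for circuits have inverse-polynomial error probability. To our knowledge, the capacity was not known for general channels, nor for bit flips with $p>1/4$ and a prescribed list size.

In this paper we answer both questions, and make the error probability nearly exponentially small. The decoder of [15] works because the true codeword is independent of the rivals that the jammer can produce. We show that this independence survives when a bounded jammer sees the codeword.

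## II. Preliminaries

Let $\mathcal X,\mathcal Z,\mathcal S,\mathcal Y$ be finite sets. The codeword $\mathbf x\in\mathcal X^n$ reaches the jammer as $\mathbf z$ through a memoryless channel $V(z|x)$, which may be the identity. The jammer chooses $\mathbf s\in\mathcal S^n$, and the output has law $\prod_iW(y_i|x_i,s_i)$. Codewords and state sequences must satisfy
$$\sum_i g(x_i)\le n\Gamma,\qquad \sum_i\ell(s_i)\le n\Lambda,\tag{1}$$
where $\Gamma,\Lambda>0$ and $\min g=\min\ell=0$. Let $s_0$ be a state of zero cost. Logarithms are binary, $h$ is the binary entropy, and distances between distributions are in $\ell_1$.

A *jammer* is a possibly stochastic map $f:\mathcal Z^n\to\mathcal S^n$ whose outputs satisfy (1). We consider families $\mathcal F_n$ of jammers with two properties.

- They are *bounded* if $|\mathcal F_n|\le 2^D$ for some $D=D(n)$ with $n\le D\le 2^{n^{1/3}}$.
- They are *rich* if, for large $n$ and all maps $\varphi_1,\dots,\varphi_n:\mathcal Z\to\mathcal S$, some $f\in\mathcal F_n$ outputs $(\varphi_i(z_i))_i$ whenever this sequence costs at most $n\Lambda-1$.

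The jammers computed by circuits with at most $n^c$ gates, $c>1$, are bounded with $D=O(n^c\log n)$. They are rich, because $O(n\log n)$ gates suffice to apply the $\varphi_i$, add the costs rounded up to multiples of $1/n$, and output $s_0^n$ if the sum exceeds $n\Lambda$. Randomized circuits are mixtures of these and gain nothing.

A *list-$L$ code* consists of a stochastic encoder from $\{1,\dots,M\}$ to words satisfying (1), and a decoder that maps $\mathcal Y^n$ to sets of at most $L$ messages. The encoder's randomness is private. Let $e(m,f)$ be the probability that the list omits $m$ when $m$ is sent and $f$ jams. The capacity $C_L$ is the supremum of the asymptotic rates $\frac1n\log M$ attainable with $\max_m\max_{f\in\mathcal F_n}e(m,f)\to0$. Thus $f$ may depend on both the code and the message.

An *input law* $P$ is the distribution of a pair $(T,X)$, where $T$ is a time-sharing variable on a finite set $\mathcal T$ and $Eg(X)\le\Gamma$. Put
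$$I(P,\Lambda)=\min_{Q(s|z,t):\ E\ell(S)\le\Lambda}I(X\wedge Y|T),\qquad C^R=\sup_PI(P,\Lambda),$$
where the joint law is $P(t,x)V(z|x)Q(s|z,t)W(y|x,s)$. The quantity $C^R$ is the max–min expression familiar from coding with a shared key [17].

We use two published tools besides standard information inequalities and the minimax theorem [22].

- *Hoeffding's inequality* [11]. Take $j$ variables in an interval of length $a$, either independent or sampled without replacement. Their mean falls $\delta$ below its expectation with probability at most $\exp(-2j\delta^2/a^2)$, and likewise above.
- *The Guruswami–Sudan algorithm* [10]. Given $n_0$ points of $GF(q)^2$, it finds in time polynomial in $n_0$ and $q$ all polynomials of degree at most $d$ that pass through more than $\sqrt{dn_0}$ of them.

## III. Main Results

**Definition 1.** Let $\mathcal U_L$ be the set of channels $U(s|z,x_1,\dots,x_L)$ for which
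$$\sum_{z,s}V(z|x_0)\,U(s|z,x_1,\dots,x_L)\,W(y|x_0,s)\tag{2}$$
is a symmetric function of $x_0,\dots,x_L$ for every $y$. For a distribution $P_X$, let $\lambda_L(P_X)$ be the minimum over $U\in\mathcal U_L$ of $E\ell(S)$ when $X_0,\dots,X_L$ are independent with law $P_X$. It is $\infty$ if $\mathcal U_L$ is empty. The *symmetrizing cost* of an input law, and its largest value, are
$$\Lambda_L(P)=\sum_tP(t)\,\lambda_L\big(P(\cdot|t)\big),\qquad \Lambda_L^*=\sup_P\Lambda_L(P).$$

For constant $Z$, condition (2) is that of [3], [12]. For $L=1$ it is a myopic symmetrizability condition of the kind introduced in [4]. The relevance of time sharing to such costs was recognized in [24], [26]. Define
$$C_L^*=\sup\{I(P,\Lambda):\ \Lambda_L(P)\ge\Lambda\}.\tag{3}$$

**Theorem 1.** *For bounded and rich families, and in particular for circuits of size $n^c$ with $c>1$,*
$$C_L=\begin{cases}C_L^*,&\Lambda<\Lambda_L^*,\\ 0,&\Lambda>\Lambda_L^*.\end{cases}$$
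*In (3) it suffices to take $|\mathcal T|\le3$.*

The formula follows from the next two theorems.

**Theorem 2.** *Suppose that list-$L$ codes of rate at least $R>0$ have vanishing error probability, averaged over the messages, uniformly over rich families. Then $\Lambda\le\Lambda_L^*$. If $\Lambda<\Lambda_L^*$, then $R\le C_L^*$.*

**Theorem 3.** *Let $\Lambda<\Lambda_L^*$ and $0<R_0<C_L^*$. There are $c_0>0$ and a randomized algorithm with the following property. Given a large $n$ and $n\le D\le2^{n^{1/3}}$, it produces in expected time $D^{O(1)}$ a list-$L$ code of rate at least $R_0$, whose encoder and decoder run in time $D^{O(1)}$. For each family with $|\mathcal F_n|\le2^D$, with probability at least $1-2^{-n}$ this code satisfies*
$$\max_m\max_{f\in\mathcal F_n}e(m,f)\le2^{-c_0n/\log D}.$$

The code is drawn once and made public. Our last result shows that a list size independent of the gap to capacity attains $C^R$, and evaluates two basic cases.

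**Theorem 4.** *Let the families be bounded and rich.*

*a) If $C^R>0$ and $L+1>\log|\mathcal Y|/C^R$, then $C_L=C^R$.*

*b) Let the jammer see an unconstrained binary codeword exactly and flip at most $pn$ bits, $p>0$. Put*
$$\tau_L=\frac12-\binom{2j}{j}2^{-2j-1},\qquad j=\lceil L/2\rceil.$$
*Then $C_L=1-h(p)$ for $p<\tau_L$, and $C_L=0$ for $p>\tau_L$.*

*c) Let the jammer see an unconstrained $q$-ary codeword exactly and erase at most $pn$ symbols, $p>0$. Then $C_L=(1-p)\log q$ for $p<1-q^{-L}$, and $C_L=0$ for $p>1-q^{-L}$.*

The numbers $\tau_L=\frac14,\frac14,\frac5{16},\frac5{16},\dots$ are the zero-rate radii of [2]. At $p=0.3$, for example, lists of size two allow no positive rate, while lists of size three attain the Shannon capacity.

## IV. Proofs

We first record two continuity bounds. Mixing $Q$ with the constant state $s_0$, and using convexity of mutual information in the channel, gives for every $\Lambda'>0$ and $0\le\theta<1$
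$$I(P,(1-\theta)\Lambda')\le(1-\theta)I(P,\Lambda')+\theta\log|\mathcal X|.\tag{4}$$
Let $P_\theta$ time-share between $P$, with weight $1-\theta$, and any other input law. A channel $Q$ admissible for $P_\theta$ costs at most $\Lambda/(1-\theta)$ on the first part. Hence (4) gives
$$I(P_\theta,\Lambda)\ge(1-\theta)I\big(P,\tfrac{\Lambda}{1-\theta}\big)\ge I(P,\Lambda)-\theta\log|\mathcal X|.\tag{5}$$

**Proof of Theorem 2.** Let $m$ be a uniform message and $\mathbf X$ its codeword. To make the jammer's cost concentrate, we use the conditioning argument known as correlation rounding [16]. It is proved in Appendix A.

*Claim 1: For every $\delta>0$ there is $a>0$, independent of $n$ and the code, and an event $A$ determined by $\mathbf X$ with $\Pr(A)\ge a$, such that*
$$\frac1{n^2}\sum_{i,i'}\|P_{ii'}-P_i\times P_{i'}\|\le\delta.$$
*Here $P_i$ and $P_{ii'}$ are the laws of $X_i$ and $(X_i,X_{i'})$ given $A$.*

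Fix $0<\eta<\Lambda$ and a small $\delta$, and condition on $A$ from now on. The error probability still vanishes uniformly over $\mathcal F_n$, and each message has probability at most $1/(aM)$. Let $P$ be the input law with $T$ uniform on $\{1,\dots,n\}$ and $P(\cdot|i)=P_i$.

Consider the following attack, specified by channels $U_1,\dots,U_n$. Draw $L$ independent copies $(m_l,\mathbf X^l)$ of $(m,\mathbf X)$ from the conditional law. Then choose $S_i\sim U_i(\cdot|Z_i,X_i^1,\dots,X_i^L)$, independently over $i$. This attack is a mixture of letterwise maps $(\varphi_i)$.

For $i\ne i'$, the covariance of $\ell(S_i)$ and $\ell(S_{i'})$ is at most $(L+1)(\max\ell)^2\|P_{ii'}-P_i\times P_{i'}\|$. Suppose that the mean cost per letter is at most $\Lambda-\eta$. By Chebyshev's inequality, the total cost exceeds $n\Lambda-1$ with probability at most $\beta+o(1)$, where
$$\beta=(L+1)(\max\ell)^2\delta/\eta^2.$$
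By richness, the error probability under this attack, with the constraint ignored, is also at most $\beta+o(1)$. Take $\delta$ so small that $\beta<1/(L+1)$.

Suppose first that $\Lambda_L(P)\le\Lambda-\eta$, and let $U_i$ attain $\lambda_L(P_i)$. By (2), the messages $m,m_1,\dots,m_L$ are exchangeable given the output. They are distinct with probability $1-o(1)$, and then the list omits at least one of them. The error probability is thus at least $(1-o(1))/(L+1)$, which is impossible for large $n$. Hence
$$\Lambda_L(P)>\Lambda-\eta.\tag{6}$$
Since $\eta$ is arbitrary, $\Lambda\le\Lambda_L^*$.

Next let $U_i(s|z,\cdot)=Q(s|z,i)$, where $Q$ attains $I(P,\Lambda-\eta)$. The resulting channel is memoryless. Fano's inequality for lists gives
$$(1-\beta-o(1))\log M\le nI(P,\Lambda-\eta)+\log(2L/a).\tag{7}$$
If $\Lambda<\Lambda_L^*$, fix $P^\circ$ with $\Lambda_L(P^\circ)>\Lambda$. Time-share $P$ with $P^\circ$, giving the latter weight $\theta=\eta/(\Lambda_L(P^\circ)-\Lambda+\eta)$, or $\theta=0$ if $\mathcal U_L$ is empty. By (6), the result is feasible in (3). By (4) and (5),
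$$I(P,\Lambda-\eta)\le C_L^*+(\theta+\eta/\Lambda)\log|\mathcal X|.$$
Insert this in (7), and let $n\to\infty$, then $\delta\to0$, then $\eta\to0$. ∎

**Proof of Theorem 3.** We set up a pruning test, describe the code, and then bound its error probability.

*The input law and the score.* Some input law has $\Lambda_L>\Lambda$. After time sharing with a letter of zero cost, it also has $Eg<\Gamma$. By (5), there is therefore a law $P$ with
$$Eg(X)<\Gamma,\qquad\Lambda_L(P)>\Lambda,\qquad I(P,\Lambda)>R_0.$$
For fixed $\mathcal T$, both $\Lambda_L$ and $I(\cdot,\Lambda)$ are lower semicontinuous. We may thus assume that all $P(t)$ and $P(x|t)$ are positive dyadic rationals. Choose rationals $R>R_0$ and $\varepsilon>0$ with $R+4\varepsilon<I(P,\Lambda)$. Fix $\mathbf t\in\mathcal T^n$ whose type tends to $P_T$.

The quantity $I(X\wedge Y|T)$ is the supremum of $E\log[\rho(X|T,Y)/P(X|T)]$ over strictly positive channels $\rho$. This expectation is concave in $\rho$ and affine in $Q$, and the admissible $Q$ form a compact convex set. By the minimax theorem, a single $\rho$ makes it exceed $R+4\varepsilon$ for all admissible $Q$. Rounding the logarithm down slightly gives a rational function $\iota$ such that
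$$\sum_xP(x|t)2^{\iota(t,x,y)}\le1\ \text{ for all }t,y,\qquad E\,\iota(T,X,Y)\ge R+4\varepsilon\ \text{ for all admissible }Q.\tag{8}$$

*The test.* Write $\bar x=(x_1,\dots,x_L)$. Let $\mathcal G$ be the compact set of all distributions of $(t,x_0,\bar x,y)$ of the form
$$P(t)P(x_0|t)\bar P(\bar x|t)\sum_{z,s}V(z|x_0)U(s|z,\bar x,t)W(y|x_0,s),\tag{9}$$
where $\bar P$ and $U$ are arbitrary subject to $E\ell(S)\le\Lambda$. The next lemma adapts Lemma 1 and Claim 2 of [15].

**Lemma 1.** *There is $\eta>0$ such that no distribution on $\mathcal T\times\mathcal X^{L+1}\times\mathcal Y$ lies within $\eta$ of $\mathcal G$ under every permutation of its $L+1$ input coordinates.*

*Proof.* Otherwise compactness yields a distribution all of whose permuted versions belong to $\mathcal G$. Given $T$, each input then has law $P(\cdot|T)$ and is independent of the other $L$ inputs taken together. So the inputs are conditionally i.i.d., and $\bar P(\cdot|t)=P(\cdot|t)^L$ in each representation (9).

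Let $U$ be the average of the $(L+1)!$ channels in these representations. Its cost is at most $\Lambda$. The distribution that it induces is the average of the permuted versions, and is therefore symmetric. Since $P$ is strictly positive, $U(\cdot|\cdot,t)\in\mathcal U_L$ for every $t$. This contradicts $\Lambda_L(P)>\Lambda$. ∎

Call $\mathbf X$ *fresh* if its letters are independent with laws $P(\cdot|t_i)$. The following lemma is proved in Appendix B.

**Lemma 2.** *For every $\eta>0$ there is $c_1>0$ such that the following holds for large $n$. Let $\mathbf X$ be fresh, and let $\mathbf S$ be any stochastic function of $\mathbf Z$ with cost at most $n\Lambda+\sqrt n$. For any fixed words $\mathbf x_1,\dots,\mathbf x_L$, the joint type of $(\mathbf t,\mathbf X,\mathbf x_1,\dots,\mathbf x_L,\mathbf Y)$ is within $\eta/4$ of $\mathcal G$ with probability at least $1-2^{-c_1n}$.*

*Parameters.* Put
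$$B=\max|\iota|,\quad\theta=\varepsilon/B,\quad p_0=\min P(x|t),\quad w=\lceil\varepsilon^{-1}\log(4|\mathcal Y|)\rceil.$$
Take $\eta\le1$ from Lemma 1, small enough that $\eta B\le\varepsilon$ and $\eta\max g\le\Gamma-Eg$. Take $c_1$ from Lemma 2. Fix a finite union $\mathcal G'$ of balls with rational centers and radii that contains the closed $\eta/2$-neighborhood of $\mathcal G$ and lies in its $\eta$-neighborhood. Choose positive rationals $\zeta$ and $\gamma$ with
$$\zeta\le\frac\eta{40},\qquad(1-5\zeta)R>R_0,\qquad\gamma\le\min\Big\{\frac14,\frac R4,\frac{\varepsilon\zeta}{4L},\frac{c_1}{4L},\frac{\theta^2\zeta^2}{9w}\Big\}.$$
Let $\nu=\lceil D+n\log|\mathcal X|\rceil+n+1$ and $k=(L+3)n$. Let $b$ be the least integer with
$$2^{\gamma b}\ge4n\nu k.\tag{10}$$
Then $b=\Theta(\log D)=O(n^{1/3})$. Set
$$r=n/b,\qquad N=2^{\lceil Rb\rceil},\qquad q=2^{\lceil\gamma b\rceil},$$
so that $N\ge q\ge r$. We assume that $b$ divides $n$. Otherwise the surplus positions carry a letter of zero cost and are ignored, and the term $\sqrt n$ in Lemma 2 absorbs their budget.

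*The table.* We follow [9] in hiding a permutation of the payload and sending its key in randomly located control blocks. The use of a hidden permutation goes back to [14].

An *atom* is a random array $a(l,t)$, $1\le l\le b$, $t\in\mathcal T$, with independent entries of law $P(\cdot|t)$. When placed on an ordered block of positions $(i_1,\dots,i_b)$, it supplies the letter $a(l,t_{i_l})$ at position $i_l$. It is *accepted* by $\mathbf y$ if
$$\sum_l\iota\big(t_{i_l},a(l,t_{i_l}),y_{i_l}\big)\ge b(R+2\varepsilon).$$
For a fixed block and fixed $\mathbf y$, Markov's inequality and (8) give
$$N\cdot\Pr\{\text{the atom is accepted}\}\le N2^{-b(R+2\varepsilon)}\le2^{-\varepsilon b}.\tag{11}$$

A *key* is a polynomial $\kappa$ over $GF(q)$ of degree less than $\lceil\gamma r\rceil$. The number of keys lies between $2^{\gamma^2n}$ and $2^{\gamma n}$. Identify $1,\dots,r$ with distinct elements of $GF(q)$. The table $\Phi$ has three kinds of entries.

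- For each key $\kappa$, a random permutation $\pi_\kappa$, which cuts the $n$ positions into $r$ ordered blocks. No permutation has probability greater than $2/n!$.
- For each key $\kappa$, each $j\le r$ and each $v\in GF(N)$, an atom $a_{\kappa,j,v}$, placed on the $j$th block of $\pi_\kappa$.
- For each $j\le r$, each $\sigma\in GF(q)$ and each $\omega\in\{1,\dots,N/q\}$, a *control atom* $a^*_{j,\sigma,\omega}$, placed on the $j$th interval of $b$ consecutive positions.

Each entry can be generated from $O(n\log n)$ uniform bits, and there are $2^{O(n)}$ entries. We obtain these bits by evaluating one random polynomial of degree less than $\nu k$ over a binary field of size $2^{O(n\log n)}$. The entries are then $\nu k$-wise independent, and each is computable in time $D^{O(1)}$.

Call $\Phi$ *sparse* if no output word accepts more than $w$ control atoms of any one interval. By (11), this fails with probability at most $r|\mathcal Y|^b2^{-\varepsilon bw}\le\frac12$. It can be checked in time $D^{O(1)}$. We draw tables until a sparse one appears.

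*The encoder.* Encode the message as $(v_1,\dots,v_r)$ with a Reed–Solomon code over $GF(N)$ of dimension $\lfloor(1-4\zeta)r\rfloor$. This code corrects $2\zeta r$ errors, and the overall rate exceeds $R_0$.

Draw uniformly and independently a key $\kappa$, a set $J$ of $\lceil\zeta r\rceil$ intervals, and numbers $\omega_j$ for $j\in J$. The atoms $a_{\kappa,j,v_j}$ form the *payload word* $\mathbf X'$. Overwrite each interval $j\in J$ by $a^*_{j,\kappa(j),\omega_j}$ to obtain $\mathbf X$. Send $\mathbf X$ if it satisfies (1), and a word of zero cost otherwise.

*The decoder.* It works in two steps.

1. Collect the points $(j,\sigma)$ for which some $a^*_{j,\sigma,\omega}$ is accepted. There are at most $wr$. Find all keys that pass through at least $\theta\zeta r/2$ of them. The Guruswami–Sudan algorithm applies, since $\sqrt{2\gamma w}<\theta\zeta/2$. For each key found, form a word from the blocks of its permutation: use the accepted atom of that key if it is unique, and a fixed filler letter otherwise.

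2. Retain a key with word $\mathbf x_0$ if the joint type of $(\mathbf t,\mathbf x_0,\mathbf x_1,\dots,\mathbf x_L,\mathbf y)$ lies in $\mathcal G'$ whenever $\mathbf x_1,\dots,\mathbf x_L$ are the words of $L$ other distinct keys found in Step 1, in any order. For each retained key, apply the Reed–Solomon decoder to the indices $v$ of the atoms used, with $v=0$ on filler blocks. Output the messages obtained.

By Lemma 1, at most $L$ keys are retained. Both steps take time $D^{O(1)}$.

*Error events.* Fix $m$ and $f$, and suppose that $\mathbf X$ is sent even if it violates (1). Call an interval *clear* if the mean of $\iota(t_i,X_i,Y_i)$ over it is at least $R+2\varepsilon$. Consider five events.

- $E_0$: with $\mathbf x_1,\dots,\mathbf x_L$ all equal to the filler word, the joint type of $(\mathbf t,\mathbf X,\mathbf x_1,\dots,\mathbf x_L,\mathbf Y)$ is farther than $\eta/4$ from $\mathcal G$.
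- $E_1$: fewer than $\theta|J|/2$ intervals of $J$ are clear.
- $E_2$: at least $\zeta r$ of the atoms $a_{\kappa,j,v_j}$ are not accepted.
- $E_3$: in at least $\zeta r$ blocks, an atom $a_{\kappa,j,v}$ with $v\ne v_j$ is accepted.
- $E_4$: there are $L$ distinct keys other than $\kappa$, and a choice of at most one accepted atom in each of their blocks, such that the resulting words $\mathbf x_1,\dots,\mathbf x_L$, completed by filler, make the joint type of $(\mathbf t,\mathbf X,\mathbf x_1,\dots,\mathbf x_L,\mathbf Y)$ farther than $\eta/2-8\zeta$ from $\mathcal G$.

The $(t,x_0,y)$-marginal of (9) arises from an admissible $Q$. Also, $\mathbf X$ and $\mathbf X'$ differ in at most $2\zeta n$ positions. By (8) and the choice of $\eta$ and $\zeta$, outside $E_0$ the word $\mathbf X$ satisfies (1), and
$$\frac1n\sum_i\iota(t_i,X_i,Y_i)\ge R+3\varepsilon,\qquad\frac1n\sum_i\iota(t_i,X_i',Y_i)\ge R+3\varepsilon.\tag{12}$$

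Suppose that $\Phi$ is sparse and none of the five events occurs. Step 1 finds $\kappa$ and identifies the correct atom in all but $2\zeta r$ blocks. The word formed for $\kappa$ differs from $\mathbf X$ in at most $4\zeta n$ positions, which changes a joint type by at most $8\zeta$. So $\kappa$ is retained and $m$ is output. For sparse tables, therefore,
$$e(m,f)\le e(\Phi):=\Pr\{E_0\cup\dots\cup E_4\mid\Phi\}.$$

*A moment bound.* We need $e(\Phi)$ to be small for all $m$ and $f$ at once. The next lemma reduces this to an estimate in which a few table entries are fixed arbitrarily. It is related to presampling [23], and to the moment methods for bounded families in [8], [20].

**Lemma 3.** *Suppose that for every set $O$ of at most $\nu k$ table indices there is a finite collection of nonnegative functions $\xi$ with the following properties. Each depends on at most $k$ entries. For every table, $e(\Phi)\le\sum\xi(\Phi)$. When the entries are fully independent, $E[\sum\xi\mid\Phi_O]\le\beta$ for every value of $\Phi_O$. Then $E[e(\Phi)^\nu]\le\beta^\nu$ for the $\nu k$-wise independent table.*

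*Proof.* Bound the first factor of $e^\nu$ using $O=\emptyset$. In each resulting term, bound the next factor by taking for $O$ all entries on which the earlier factors depend, and continue. This gives $e^\nu\le\sum\xi_1\cdots\xi_\nu$.

Each product depends on at most $\nu k$ entries, so its expectation is the same as under full independence. Given the entries used by $\xi_1,\dots,\xi_{\nu-1}$, the sum over $\xi_\nu$ has mean at most $\beta$. Repeating this $\nu$ times proves the lemma. ∎

**Lemma 4.** *The hypothesis of Lemma 3 holds with $\beta=2^{-c_2r}$, where $c_2>0$ does not depend on $n$, $D$, $m$ or $f$.*

*Proof.* Call the entries in $O$ *old* and the others *new*. Choose $\alpha>0$ with $p_0^{-2\alpha}\le\exp(\theta^2\zeta/4)$, and let $u=\lceil\alpha r/b\rceil$. Since $r/b\to\infty$, we have $bu\le2\alpha r$ for large $n$.

Call the encoder's choice $(\kappa,J,\omega)$ *exposed* if some entry belonging to $\kappa$ is old, or if it uses at least $u$ old control atoms. By (10), an exposed choice has probability at most
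$$\nu k\,2^{-\gamma^2n}+\Big(\frac{r\nu kq}{N}\Big)^u\le\nu k\,2^{-\gamma^2n}+2^{-\alpha Rr/2}.\tag{13}$$
We take this probability as one constant function $\xi$. For each choice that is not exposed, we take the following functions, multiplied by the probability of the choice.

1. The probability of $E_0\cup E_1\cup E_2$.
2. For each set of $\lceil\zeta r\rceil$ atoms $a_{\kappa,j,v}$ with $v\neq v_j$, in distinct blocks, the probability that all are accepted.
3. For each selection of keys and atoms as in $E_4$, the probability that all selected atoms are accepted and the joint type is farther than $\eta/2-8\zeta$ from $\mathcal G$.

These probabilities are over the channels and the jammer. Each depends on at most $k$ entries, and the total bounds $e(\Phi)$.

Define the *ideal experiment* by replacing the control atoms used by the encoder with independent copies. A copy supplies the same $b$ letters as an old atom with probability at least $p_0^b$. For a choice that is not exposed, the conditional mean of each function is therefore at most
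$$p_0^{-bu}\le\exp(\theta^2\zeta r/4)\tag{14}$$
times its ideal mean. To bound the ideal means, we fix a key $\kappa$ without old entries and average over all $J$ and $\omega$. Then $\mathbf X$ is fresh, $J$ is independent of $(\mathbf X,\mathbf Y)$, and $\pi_\kappa$ is independent of $(\mathbf X',\mathbf X,\mathbf Y)$.

For the first kind of function, Lemma 2 gives $\Pr(E_0)\le2^{-c_1n}$. Outside $E_0$, the first inequality of (12) shows that at least a fraction $\theta$ of the intervals are clear. By Hoeffding's inequality,
$$\Pr(E_1\setminus E_0)\le\exp(-\theta^2\zeta r/2).\tag{15}$$
On $E_2$, some union of $\lceil\zeta r\rceil$ blocks of $\pi_\kappa$ has mean payload score below $R+2\varepsilon$. The second inequality of (12), Hoeffding's inequality and a union bound give
$$\Pr(E_2\setminus E_0)\le2^{r+1}\exp(-\theta^2\zeta n/2).$$

For the second kind, the atoms concerned are new and independent of $(\pi_\kappa,\mathbf Y)$. By (11), the total mean is at most $2^r2^{-\varepsilon\zeta n}$.

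For the third kind, group the selections by *pattern*. A pattern records the $L$ keys and, for each of their blocks, one of the following: no atom, a specified old atom, or an unspecified new atom. By (10), the number of patterns is at most
$$\big(2^{\gamma n}(\nu k+2)^r\big)^L\le2^{2L\gamma n}.$$
Fix a pattern with $d$ new atoms. Condition on the permutations of its keys, which are independent of the transmission. The new atoms are independent of one another and of $(\mathbf X,\mathbf Y)$. By (11), given $(\mathbf X,\mathbf Y)$, the expected number of ways to choose accepted new atoms is at most $2^{-\varepsilon bd}$.

If $d\ge\zeta r$, the pattern thus contributes at most $2^{-\varepsilon\zeta n}$. If $d<\zeta r$, replace the new atoms by filler. This changes the joint type by at most $2\zeta$ and leaves $L$ *fixed* words. The event in question forces their joint type with $(\mathbf t,\mathbf X,\mathbf Y)$ to be farther than $\eta/2-10\zeta\ge\eta/4$ from $\mathcal G$. By Lemma 2, the pattern contributes at most $2^{-c_1n}$. The total mean for the third kind is at most
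$$2^{2L\gamma n}\big(2^{-\varepsilon\zeta n}+2^{-c_1n}\big)\le2^{-\varepsilon\zeta n/2}+2^{-c_1n/2}.$$

All the ideal bounds other than (15) are $2^{-\Omega(n)}$, and $r=o(n)$. Multiplying their sum by (14) and adding (13) gives $2^{-\Omega(r)}$. ∎

By Lemmas 3 and 4 and Markov's inequality, for large $n$,
$$\Pr\{e(\Phi)>\sqrt\beta\}\le\beta^{\nu/2}\le2^{-\nu}.$$
There are at most $|\mathcal X|^n2^D$ pairs $(m,f)$, and conditioning on sparseness at most doubles probabilities. So, with probability at least $1-2^{-n}$, all pairs satisfy $e(m,f)\le2^{-c_2r/2}$. Since $r=\Theta(n/\log D)$, Theorem 3 follows. ∎

**Proof of Theorem 1.** Only the bound on $|\mathcal T|$ remains. Let $P$ be feasible in (3). Since $\ell(s_0)<\Lambda$, Lagrange duality gives $\mu\ge0$ with
$$I(P,\Lambda)=\sum_tP(t)\psi_t-\mu\Lambda,\qquad\psi_t=\min_Q\big[I(X\wedge Y|T=t)+\mu E(\ell(S)|T=t)\big].$$
For any other weights $P(t)$ and the same laws $P(\cdot|t)$, the right side is a lower bound on $I(\cdot,\Lambda)$. Maximize it over the weights, subject to the two linear constraints $Eg\le\Gamma$ and $\Lambda_L\ge\Lambda$. Some maximizer has at most three nonzero weights. ∎

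**Proof of Theorem 4.** a) We use an argument of the kind given in [12]. Suppose that $\Lambda_L(P)\le\Lambda$, and apply optimal symmetrizing channels to conditionally i.i.d. inputs. The channel from $X_0$ to $Y$ then arises from an admissible $Q$. By symmetry and independence,
$$(L+1)I(P,\Lambda)\le\sum_{l=0}^LI(X_l\wedge Y|T)\le I(X_0,\dots,X_L\wedge Y|T)\le\log|\mathcal Y|.$$
Hence every $P$ with $I(P,\Lambda)$ close enough to $C^R$ has $\Lambda_L(P)>\Lambda$, and Theorem 1 applies.

b) Write the letters as $\pm1$. A member of $\mathcal U_L$ amounts to a symmetric channel from $(x_0,\dots,x_L)$ to $y$. Its cost is the average over $l$ of $\Pr\{Y\ne X_l\}$. Majority vote with fair ties minimizes this cost, so
$$\lambda_L=\frac12-\frac{E|X_0+\dots+X_L|}{2(L+1)}.$$
The expectation is an even function of $EX_0$. It is also convex, because its second derivative is a nonnegative combination of second differences of $|\cdot|$. The uniform law therefore maximizes $\lambda_L$, and the maximum is $\tau_L$. For $p<1/2$, independent flips give $I(P,p)\le1-h(p)$. Fano's inequality gives equality for the uniform law.

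c) The erasure is the only output that two different inputs can share. Hence $\lambda_L(P_X)=1-\sum_xP_X(x)^{L+1}$, whose maximum $1-q^{-L}$ is attained by the uniform law. Independent erasures give $I(P,p)\le(1-p)\log q$. Equality holds for the uniform law, since $H(X|Y)\le p\log q$. ∎

## V. Discussion

The converse uses only letterwise maps and a cost counter. Thus, away from the critical value $\Lambda=\Lambda_L^*$, circuits of any fixed polynomial size reduce the capacity no more than these simple jammers do.

We have not determined $C_L$ at $\Lambda=\Lambda_L^*$. Our codes, like those of [9], [20], are drawn at random, and their decoder uses more time than the jammer is allowed. We do not know whether Theorem 3 can be made explicit under a hardness assumption, as was done in [21] for bit flips with inverse-polynomial error.

## VI. Appendices

### A. Proof of Claim 1

Fix an integer $d$. Let $I,J_1,J_2,\dots$ be independent uniform positions, and put
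$$H_j=H(X_I\mid I,J_1,\dots,J_j,X_{J_1},\dots,X_{J_j}).$$
Then $0\le H_j\le\log|\mathcal X|$, so $H_j-H_{j+1}\le d^{-1}\log|\mathcal X|$ for some $0\le j<d$. This difference is the conditional mutual information between $X_I$ and $X_{J_{j+1}}$. Hence there is a set $K$ of fewer than $d$ positions with
$$\frac1{n^2}\sum_{i,i'}I(X_i\wedge X_{i'}|X_K)\le\frac{\log|\mathcal X|}d.$$

The values of $X_K$ for which the corresponding conditional average exceeds twice this bound have total probability at most $1/2$. The values of probability less than $a=|\mathcal X|^{-d}/4$ have total probability at most $1/4$. Let $A$ be the event that $X_K$ takes a fixed value of neither kind. Pinsker's and Jensen's inequalities bound the average distance in the claim by $O(\sqrt{\log|\mathcal X|/d})$. This is at most $\delta$ for large $d$. ∎

### B. Proof of Lemma 2

Write $\bar{\mathbf x}=(\mathbf x_1,\dots,\mathbf x_L)$, and let $\bar P$ be its conditional type given $\mathbf t$. Let $P(z|t)$ and $P(x|z,t)$ be derived from $P(x|t)V(z|x)$. Fix $\delta>0$.

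The letters $Z_i$ are independent with laws $P(\cdot|t_i)$. Given $(\mathbf Z,\mathbf S)$, the pairs $(X_i,Y_i)$ are independent with laws $P(x|Z_i,t_i)W(y|x,S_i)$. Apply Hoeffding's inequality to each cell of the joint types. Except with probability $2^{-\Omega(n)}$, uniformly in $\bar{\mathbf x}$ and the jammer, both of the following hold.

- The type of $(\mathbf t,\bar{\mathbf x},\mathbf Z)$ is within $\delta$ of $P(t)\bar P(\bar x|t)P(z|t)$.
- The type of $(\mathbf t,\bar{\mathbf x},\mathbf Z,\mathbf S,\mathbf X,\mathbf Y)$ is within $\delta$ of the type of $(\mathbf t,\bar{\mathbf x},\mathbf Z,\mathbf S)$ multiplied by $P(x|z,t)W(y|x,s)$.

Let $U$ be the conditional type of $\mathbf S$ given $(\mathbf Z,\bar{\mathbf x},\mathbf t)$, defined arbitrarily on empty cells. The full joint type is then within $2\delta$ of
$$P(t)P(x|t)\bar P(\bar x|t)V(z|x)U(s|z,\bar x,t)W(y|x,s).$$
This law has cost at most $\Lambda+2\delta\max\ell+n^{-1/2}$. Mix $U$ with the constant state $s_0$, giving the latter weight $(2\delta\max\ell+n^{-1/2})/\Lambda$. The cost falls to at most $\Lambda$, and the law moves by at most twice this weight. Its marginal now belongs to $\mathcal G$. For small $\delta$ and large $n$, the total distance is at most $\eta/4$. ∎

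## References

[1] R. Ahlswede, "A note on the existence of the weak capacity for channels with arbitrarily varying channel probability functions and its relation to Shannon's zero error capacity," *Ann. Math. Statist.*, vol. 41, 1970.

[2] V. Blinovsky, "Bounds for codes in the case of list decoding of finite volume," *Probl. Inf. Transm.*, vol. 22, 1986.

[3] V. Blinovsky, P. Narayan and M. Pinsker, "Capacity of the arbitrarily varying channel under list decoding," *Probl. Pered. Inform.*, vol. 31, 1995.

[4] A. J. Budkuley, B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate and C. Wang, "Symmetrizability for myopic AVCs," *Proc. IEEE ISIT*, 2020.

[5] I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: positivity, constraints," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[6] B. K. Dey, S. Jaggi and M. Langberg, "Sufficiently myopic adversaries are blind," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

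[7] T. Ericson, "Exponential error bounds for random codes in the arbitrarily varying channel," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[8] S. Faust, P. Mukherjee, D. Venturi and D. Wichs, "Efficient non-malleable codes and key-derivation for poly-size tampering circuits," *Proc. EUROCRYPT*, 2014.

[9] V. Guruswami and A. Smith, "Optimal rate code constructions for computationally simple channels," *J. ACM*, vol. 63, 2016.

[10] V. Guruswami and M. Sudan, "Improved decoding of Reed–Solomon and algebraic-geometry codes," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[11] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, 1963.

[12] B. L. Hughes, "The smallest list for the arbitrarily varying channel," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[13] J. Kiefer and J. Wolfowitz, "Channels with arbitrarily varying channel probability functions," *Inform. Control*, vol. 5, 1962.

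[14] R. J. Lipton, "A new approach to information theory," *Proc. STACS*, 1994.

[15] S. Nitinawarat, "On the deterministic code capacity region of an arbitrarily varying multiple-access channel under list decoding," arXiv:1006.2498.

[16] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," *Proc. SODA*, 2012.

[17] A. D. Sarwate, "Coding against myopic adversaries," *Proc. IEEE ITW*, 2010.

[18] A. D. Sarwate and M. Gastpar, "State constraints and list decoding for the AVC," arXiv:cs/0701146.

[19] R. Shaltiel and J. Silbak, "Explicit uniquely decodable codes for space bounded channels that achieve list-decoding capacity," *Proc. STOC*, 2021.

[20] R. Shaltiel and J. Silbak, "Error correcting codes that achieve BSC capacity against channels that are poly-size circuits," *Proc. FOCS*, 2022.

[21] R. Shaltiel and J. Silbak, "Explicit codes for poly-size circuits and functions that are hard to sample on low entropy distributions," *Proc. STOC*, 2024.

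[22] M. Sion, "On general minimax theorems," *Pacific J. Math.*, vol. 8, 1958.

[23] D. Unruh, "Random oracles and auxiliary input," *Proc. CRYPTO*, 2007.

[24] X. Wang, A. J. Budkuley, A. Bogdanov and S. Jaggi, "When are large codes possible for AVCs?" *Proc. IEEE ISIT*, 2019.

[25] Y. Zhang, A. J. Budkuley and S. Jaggi, "Generalized list decoding," arXiv:1909.04264.

[26] Y. Zhang, S. Jaggi and A. J. Budkuley, "Tight list-sizes for oblivious AVCs under constraints," arXiv preprint, 2020.
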